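\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\mm}{\mathfrak m}
\newcommand{\kk}{\mathsf k}
\newcommand{\rr}{\mathsf r}
\newcommand{\nn}{\mathsf n}
\newcommand{\Var}{\operatorname{Var}}

\title{Optimal Strong Approximation for Nonlinear Hawkes Processes}
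\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The intensity of a nonlinear Hawkes process is a function of a weighted sum over its whole past. We prove that such a process satisfies the Koml\'os--Major--Tusn\'ady inequality: on $[0,t]$, the centered count can be coupled with a Brownian motion with uniform error $O(\log t)$ and an exponential tail. The order $\log t$ is optimal. We work under the classical contraction condition and allow inhibition, nonmonotone rates and linear growth. The memory may be polynomial. A kernel envelope with a first moment suffices for every Lipschitz rate, and decay $t^{-3/2}$ suffices for smooth rates. The exponent $3/2$ is sharp. Functional moderate deviations in the full range, Cram\'er-type tail ratios and the exact rate in the functional central limit theorem follow. The Brownian motion is built from the innovations of an observer who receives noisy information about the future of the process at all scales.
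\end{abstract}

\noindent\textbf{Keywords.} Nonlinear Hawkes process; strong invariance principle; KMT coupling; moderate deviations; stochastic localization.

\smallskip
\noindent\textbf{MSC 2020.} Primary 60F17; secondary 60G55, 60F10.

\section{Introduction and main results}

\subsection{Hawkes processes}

A nonlinear Hawkes process with rate function $\phi$ and kernel $h$ is a simple point process $N$ on $\R$ with stochastic intensity
\begin{equation}\label{eq:model}
\lambda_t=\phi\Big(\int_{(-\infty,t)}h(t-s)N(\mathrm ds)\Big).
\end{equation}
Put $N_t=N(0,t]$. The model with affine $\phi$ and $h\ge0$ is due to Hawkes \cite{H}. It is a superposition of independent clusters \cite{HO}, which reduces most asymptotic questions to independent sums. The general model, whose stability was established by Br\'emaud and Massouli\'e \cite{BM}, also describes saturation and inhibition. It has no such decomposition, and its limit theorems have been obtained one at a time by different methods.

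\subsection{Gaussian approximation and deviation principles}

Zhu proved a functional central limit theorem and a Strassen invariance principle for \eqref{eq:model} in \cite{Z1}, and a process-level large deviation principle in \cite{Z2}. Wang and Zhu \cite{WZ} recently proved the functional moderate deviation principle (MDP) at all scales $\sqrt t\ll b_t\ll t$. They assume an increasing sublinear rate and a nonnegative decreasing kernel with a first moment. Quantitative results concern the compensated process $N_t-\int_0^t\lambda_s\dd s$. Its marginals are treated in \cite{HHKR,CMR}, and Massat \cite{M} obtained the Wasserstein bound $t^{-1/10}\log t$ for its rescaled path.

For independent summands with an exponential moment, one theorem contains the Gaussian part of this picture. Koml\'os, Major and Tusn\'ady \cite{KMT} couple the partial sums with a Brownian motion with error $O(\log t)$ and an exponential tail. We prove this theorem for nonlinear Hawkes processes, and determine how much memory it tolerates.

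\begin{table}[h]
\centering\small
\caption{Gaussian approximation of $N_t-\mu t$ for nonlinear Hawkes processes.}
\begin{tabular}{@{}ll@{}}
\toprule
Functional CLT; strong approximation with error $o(\sqrt{t\log\log t})$ & \cite{Z1}\\
Functional MDP & \cite{WZ}\\
Strong approximation with error $O(\log t)$ and exponential tail & Theorem \ref{thm:main}\\
Optimality of $\log t$; sharp memory exponent & Theorem \ref{thm:lower}\\
\bottomrule
\end{tabular}
\end{table}

Logarithmic errors are difficult to reach under dependence. Berkes, Liu and Wu \cite{BLW} obtained errors $o(n^{1/p})$ for functions of independent variables. Merlev\`ede and Rio \cite{MR} obtained $O(\log n)$ for bounded functions of geometrically ergodic Markov chains. Cuny, Dedecker, Korepanov and Merlev\`ede \cite{CDKM} obtained $O(\log^2n)$ for exponentially mixing dynamical systems. These arguments cut the process into blocks that are independent, or conditionally so. With a power-law kernel, a point can still change the trajectory after time $t$ with a probability that is only polynomially small, so such cutting is too costly.

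Our proof does not decouple blocks. An observer at time $a$ knows the past and sees the path at time $a+d$ with accuracy $\sqrt d$, for every $d>0$. The observer's innovations are exactly Gaussian and define the Brownian motion. The coupling error measures the failure of Gaussian integration by parts under the observer's conditional law. That law is a small tilt of the Hawkes dynamics, and we show that the failure is of order one on each dyadic scale.

Building a coupling from noisy observations is an idea from stochastic localization \cite{E,EM} and from the martingale embeddings of Eldan, Mikulincer and Zhai \cite{EMZ}. It rests on the innovations theorem of filtering \cite{FKK}. Chatterjee \cite{C} used Stein identities to prove the KMT theorem for simple random walk. Poisson integration by parts was developed for Hawkes processes in \cite{HHKR,CMR}, and our response $c_s$ is the quantity $1+Dg$ of \cite{WZ}. The causal multiscale observation and the estimates for tilted dynamics are, to our knowledge, new.

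\subsection{Model and assumptions}

\begin{assumption}[Contraction]\label{as:1}
The function $\phi:\R\to[0,\infty)$ is $L$-Lipschitz and $\phi(0)>0$. The kernel $h:(0,\infty)\to\R$ is bounded and measurable, and $\rho:=L\|h\|_1<1$.
\end{assumption}

\begin{assumption}[Memory]\label{as:2}
There is a bounded nonincreasing $\bar h\ge|h|$ such that either
\begin{itemize}
\item[(A)] $\int_0^\infty t\,\bar h(t)\dd t<\infty$; or
\item[(B)] $\bar h(t)=C(1+t)^{-3/2}$, and $\phi$ has a Lipschitz derivative.
\end{itemize}
\end{assumption}

When $h\ge0$, the conditions on $\phi$ are needed only on $[0,\infty)$. Case (A) contains the setting of \cite{WZ}, as well as the rate $(\nu+z)_+$ with a signed kernel. Case (B) admits kernels with no first moment.

Under Assumption \ref{as:1}, there is a unique stationary version with finite mean intensity $\mu$ \cite[Theorem 1]{BM}, and $\mu>0$ because $\phi(0)>0$. Unless stated otherwise, $N$ is this version. Lemma \ref{lem:var} shows that $\sigma^2=\lim_{t\to\infty}t^{-1}\Var N_t$ exists and is positive.

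\subsection{Main results}

\begin{theorem}[Strong approximation]\label{thm:main}
Under Assumptions \ref{as:1} and \ref{as:2}, there are $C,c>0$ with the following property. For every $t\ge2$, the process $N$ can be coupled with a standard Brownian motion $B$ so that
\begin{equation}\label{eq:KMT}
\PP\Big(\sup_{0\le s\le t}|N_s-\mu s-\sigma B_s|>C\log t+x\Big)\le Ce^{-cx},\qquad x\ge0.
\end{equation}
In case \textup{(A)}, a single coupling satisfies \eqref{eq:KMT} for all $t\ge2$, and hence
\[
N_t=\mu t+\sigma B_t+O(\log t)\quad\text{almost surely}.
\]
In that case the same conclusions hold for the process started from an empty history.
\end{theorem}

\begin{theorem}[Lower bounds]\label{thm:lower}
Under Assumption \ref{as:1}, the following hold for all couplings of $N$ with a Brownian motion, which may depend on $t$.
\begin{itemize}
\item[(i)] With probability tending to one, $\sup_{s\le t}|N_s-\mu s-\sigma B_s|\ge\frac{\sigma^2}{8\mu}\log t$.
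\item[(ii)] If $h\ge0$ and $\phi'\ge L_0>0$ almost everywhere on $[0,\infty)$, then
\[
\|N_t-\mu t-\sigma B_t\|_{L^2}\ge\frac{\mu L_0}{2\sigma}\sqrt t\int_t^\infty h(s)\dd s .
\]
\end{itemize}
\end{theorem}

For power-law kernels the two theorems meet, including at the endpoint.

\begin{corollary}[Memory threshold]\label{cor:thr}
Suppose Assumption \ref{as:1} holds with $h(t)=h_0(1+t)^{-\alpha}$, where $h_0>0$ and $\alpha>1$. Let $\phi'$ be Lipschitz and bounded away from zero on $[0,\infty)$. Then \eqref{eq:KMT} can be achieved if and only if $\alpha\ge3/2$. For $\alpha<3/2$, every coupling has $L^2$ error at least $ct^{3/2-\alpha}$.
\end{corollary}

\begin{corollary}[Limit theorems]\label{cor:lim}
Suppose Assumptions \ref{as:1} and \ref{as:2} hold. Let $\xi_t(v)=N_{tv}-\mu tv$ for $0\le v\le1$, and use the uniform norm on paths.
\begin{itemize}
\item[(i)] For every $q\ge1$, the $q$-Wasserstein distance between $\xi_t/\sqrt t$ and $\sigma B$ is of exact order $t^{-1/2}\log t$.
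\item[(ii)] Uniformly for $0\le x\le o(t^{1/6})$,
\[
\PP(\xi_t(1)>x\sigma\sqrt t)\sim\PP(B_1>x),\qquad \PP(\sup\xi_t>x\sigma\sqrt t)\sim2\PP(B_1>x).
\]
\item[(iii)] If $\sqrt t\ll b_t\ll t$, then $\xi_t/b_t$ satisfies the large deviation principle with speed $b_t^2/t$. The rate is $(2\sigma^2)^{-1}\int_0^1\dot f^2$ for absolutely continuous $f$ with $f(0)=0$, and $+\infty$ otherwise.
\end{itemize}
\end{corollary}

Part (iii) contains the MDP of \cite{WZ}. For Cram\'er-type results on general weakly dependent sums, see \cite{J}.

Section \ref{sec:2} studies the response to an added point and proves an approximate integration by parts formula under tilts. Section \ref{sec:3} constructs the coupling and proves the main results. Constants $C$ may change from line to line. They depend only on $\phi$, $h$, $\bar h$ and on fixed moment orders.

\section{Response calculus and tilted dynamics}\label{sec:2}

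\subsection{The response to a point}

Let $\Pi$ be a unit Poisson measure on $\R\times\R_+$, with filtration $(\cF_t)$. The construction in \cite{BM} gives $N$ as an adapted, shift-equivariant function of $\Pi$ satisfying $N(\mathrm dt)=\Pi(\mathrm dt\times[0,\lambda_t])$. The same equation drives the process forward from any prescribed history. Write $\PP_b,\E_b$ for conditioning on $\cF_b$, and set
\[
Y(\mathrm dt)=N(\mathrm dt)-\mu\dd t,\qquad \tilde N(\mathrm dt)=N(\mathrm dt)-\lambda_t\dd t,\qquad k*\nu(t)=\int_{(-\infty,t]}k(t-x)\nu(\mathrm dx),
\]
with $h(0)=0$. Let $R=\sum_{i\ge0}(L|h|)^{*i}$. This is a finite measure with a unit atom at zero.

If $N,N'$ are driven by $\Pi$ from histories $\omega,\omega'$, their discrepancies occur at rate at most $L|h|*|N-N'|$. Iteration gives the inequality of measures
\begin{equation}\label{eq:renew}
\E|N-N'|\le R*|\omega-\omega'|.
\end{equation}
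Let $N^s$ be obtained by forcing a point at time $s$ and continuing with the same $\Pi$. Put $\Delta_s=N^s-N$, which includes $\delta_s$, and let $n_s$ be its total variation. For bounded $f$ define
\[
c_s^f=\E_s\Delta_s(f),\qquad c_s=c_s^1,\qquad M_J(f)=\int_Jc_s^f\,\tilde N(\mathrm ds).
\]
The response $c_s^f$ is a function of the history before $s$. By \eqref{eq:renew},
\[
|c^f_s|\le\hat f(s):=\int|f(s+v)|R(\mathrm dv).
\]

Let $D_{y,z}$ be the increment caused by adding $(y,z)$ to $\Pi$. We use the Clark--Ocone formula \cite{LP}: every square-integrable functional $A$ satisfies
\begin{equation}\label{eq:CO}
A-\E A=\iint\E[D_{y,z}A\mid\cF_{y-}]\,\big(\Pi(\mathrm dy,\mathrm dz)-\mathrm dy\dd z\big).
\end{equation}
Since $D_{y,z}N=\1_{\{z\le\lambda_y\}}\Delta_y$, for bounded $f$ with compact support we have
\[
Y(f)=M_\R(f),\qquad \E_bY(f)=M_{(-\infty,b]}(f).
\]
Define the signed measure $\tau(f)=\E[\lambda_0c_0c_0^f]$. It satisfies $|\tau|\le CR$.

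\begin{lemma}[Variance]\label{lem:var}
Under Assumption \ref{as:1}, $\sigma^2=\E[\lambda_0c_0^2]=\tau(1)>0$. With $f=\1_{(0,t]}$,
\begin{equation}\label{eq:var}
\sigma^2t-\Var N_t=\E\int_\R\lambda_sc_s^fc_s^{1-f}\dd s .
\end{equation}
\end{lemma}

\begin{proof}
The isometry gives $\Var N_t=\E\int\lambda_s(c^f_s)^2\dd s$. Stationarity gives $\E\int\lambda_sc_sc_s^f\dd s=\tau(1)t$. Their difference is the right side of \eqref{eq:var}, which is at most $C\iint(|v-v'|\wedge t)R(\mathrm dv)R(\mathrm dv')=o(t)$ in absolute value. This identifies $\sigma^2$.

Suppose $\sigma=0$. Then for fixed $u$, the variable $\E_uN_t-\E_0N_t=M_{(0,u]}(f)$ tends to zero in $L^2$ as $t\to\infty$. On $\{N_u=0\}$, \eqref{eq:renew} bounds it above by
\[
-\E_0\int_0^u\big(1-R((u-s,\infty))\big)N(\mathrm ds).
\]
This $\cF_0$-measurable variable has mean $-\mu u(1-o(1))$, so for large $u$ it is negative with positive probability. Since $\PP_0(N_u=0)>0$ almost surely, we have a contradiction.
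\end{proof}

From now until Section \ref{sec:proofs}, both assumptions are in force. We rescale time so that $\sigma=1$, which preserves them.

Two kinds of generic kernel will appear, and both may change from line to line. The symbol $\kk$ denotes a bounded, nonincreasing, integrable function on $\R_+$. The symbol $\rr$ denotes such a function with a finite first moment in case (A), and a multiple of $(1+t)^{-3/2}$ in case (B). In both cases $\rr(t)\le C(1+t)^{-3/2}$.

The $i$-fold convolution of a probability density bounded by $C\bar h$ is at most $Ci\bar h(t/i)$ at $t$. Hence
\begin{equation}\label{eq:R}
R(\mathrm dv)\le\delta_0(\mathrm dv)+\rr(v)\dd v,\qquad \int(v\wedge\ell)R(\mathrm dv)\le C\sqrt\ell .
\end{equation}

\subsection{Comparison and stability estimates}

Fix $\gamma>1$ with $\gamma\rho<1$. Call a law \emph{admissible} if, after the initial time, $\Pi$ has stochastic intensity at most $\gamma$ under it. Let $\cT$ be the branching cluster started from a point at zero, with Poisson offspring of intensity $\gamma L|h|$. Its size $|\cT|$ has an exponential moment.

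\begin{lemma}[Comparison]\label{lem:comp}
Let $N,N'$ be driven by $\Pi$ from histories $\omega,\omega'$ at time $s$, under an admissible law. Then $|N-N'|$ is stochastically dominated by independent copies of $\cT$ rooted at the points of $|\omega-\omega'|$.

Let $m\in\mathbb N$, let $k$ be of type $\kk$, and put $Z_t=1+k*N(t)$. There is $\tilde k$ of type $\kk$, and of type $\rr$ if $k$ is, such that for $t>s$,
\begin{align}
\E Z_t^m&\le C\big(1+\tilde k*\omega(t)\big)^m,\label{eq:c1}\\
\E\big[Z_t^m\,k*|N-N'|(t)\big]&\le\tilde k*|\omega-\omega'|(t)\,\big(1+\tilde k*(\omega+\omega')(t)\big)^m.\label{eq:c2}
\end{align}
\end{lemma}

\begin{proof}
Discrepancies have intensity at most $\gamma L|h|*|N-N'|$. Common points have intensity at most $\gamma\phi(0)+\gamma L|h|*N$. Poisson embedding \cite[Section 3]{BM} therefore places the pair below a two-type branching process. In it, discrepancies have children of both types, and common points have only common children. This proves the first assertion.

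The mean matrix is triangular with diagonal $\gamma\rho<1$. So the two-type cluster $\cT'$ of one discrepancy has a size with an exponential moment. Let $X$ be the sum of $k*\cT'_x(t)$ over the independent clusters rooted at $|\omega-\omega'|$. Then
\[
k*|N-N'|(t)\le X,\qquad Z_t\le1+k*\bar N(t)+X.
\]
Here $\bar N$ consists of the clusters of $\omega$ and of immigrants of rate $\gamma\phi(0)$, and is independent of $X$.

Given a genealogy of size $n$, each nonroot point of $\cT'$ has density at most $Cn\bar h(t/2n)$ on $[t/2,\infty)$. Hence, for $1\le i\le m+1$,
\[
\E\big(k*\cT'(t)\big)^i\le C\,\E\big[|\cT'|^ik(t/2)+|\cT'|^{i+1}\bar h(t/2|\cT'|)\big]=:\tilde k(t).
\]
The same bound holds for $\cT$, and $\tilde k$ has the stated type. Expanding powers of independent sums gives $\E X^i\le C\Xi(1+\Xi)^{i-1}$, where $\Xi=\tilde k*|\omega-\omega'|(t)$. It also gives $\E(1+k*\bar N(t))^m\le C(1+\tilde k*\omega(t))^m$. Taking $\omega'=\omega$ proves \eqref{eq:c1}. Independence of $X$ and $\bar N$ then proves \eqref{eq:c2}.
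\end{proof}

For a large constant $\mu'$, measure the size of the history by
\[
V_b=1+\sup_{t\ge0}\big(N[b-t,b]-\mu't\big).
\]
For nonincreasing $k$, the history $\omega$ at time $b$ satisfies
\begin{equation}\label{eq:V}
k*\omega(b+t)\le V_bk(t)+\mu'\int_t^\infty k .
\end{equation}

\begin{lemma}[Concentration]\label{lem:conc}
The variable $V_b$ has an exponential moment. If $\alpha$ is predictable and $|\alpha|\le w$ with $w$ deterministic, then
\begin{equation}\label{eq:conc}
\Big\|\int\alpha\dd\tilde N\Big\|_{L^q}\le C\big(\sqrt q\,\|w\|_2+q\|w\|_\infty\big),\qquad q\ge2.
\end{equation}
There is $c_0>0$ such that, for bounded $g$ with bounded support in $(b,\infty)$,
\begin{align}
|\E_bY(g)|&\le C\int_0^\infty|g(b+t)|\big(V_b(1+t)^{-3/2}+(1+t)^{-1/2}\big)\dd t,\label{eq:mean}\\
\log\E_be^{Y(g)-\E_bY(g)}&\le C\big(\|g\|_2^2+\|g\|_\infty^2V_b\big)\qquad\text{if }\|g\|_\infty\le c_0.\label{eq:lap}
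\end{align}
\end{lemma}

\begin{proof}
The process lies below the linear Hawkes process with intensity $\phi(0)+L|h|*N$. The Laplace functional of its clusters gives
\begin{equation}\label{eq:lin}
\log\E e^{N(w)}\le C\|w\|_1\qquad\text{for }w\ge0\text{ with }\|w\|_\infty\text{ small}.
\end{equation}
A union bound over integer $t$ gives the claim about $V_b$.

For small $\|w\|_\infty$, the exponential supermartingale of $2\alpha$ and Cauchy--Schwarz give
\[
\E e^{\int\alpha\dd\tilde N}\le\big(\E e^{C\int w^2\lambda}\big)^{1/2}.
\]
Since $\lambda\le\phi(0)+L|h|*N$, \eqref{eq:lin} bounds this by $e^{C\|w\|_2^2}$. That implies \eqref{eq:conc}. Under $\PP_b$, the immigration rate of the linear process at time $b+t$ is at most $C(1+V_b\bar h(t))$, by \eqref{eq:V}. The same computation with $w=\hat g\1_{(b,\infty)}$ gives \eqref{eq:lap}.

For \eqref{eq:mean}, compare with an independent stationary history and use \eqref{eq:renew}, \eqref{eq:R} and \eqref{eq:V}.
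\end{proof}

The next lemma is where the two cases of Assumption \ref{as:2} differ.

\begin{lemma}[Stability of the response]\label{lem:stab}
Let $\|g\|_\infty\le1$, and let $\omega,\omega'$ be histories at time $s$. With $J=\rr*|\omega-\omega'|(s)$,
\[
|c_s^g(\omega)-c_s^g(\omega')|\le\kk*|\omega-\omega'|(s),\qquad
|c_s^g(\omega)-c_s^g(\omega')|\le\begin{cases}C\sqrt J&\text{in case (A)},\\ CJ&\text{in case (B)}.\end{cases}
\]
\end{lemma}

\begin{proof}
By dominated convergence we may assume that $g$ has compact support. We have
\[
c_s^g(\omega)=g(s)+\E_{\omega+\delta_s}N(g\1_{(s,\infty)})-\E_\omega N(g\1_{(s,\infty)}),
\]
where subscripts now indicate the history.

\emph{Case (A).} Replacing $\omega$ by $\omega'$ changes each expectation by at most $\int_s^\infty|g(t)|\,\rr*|\omega-\omega'|(t)\dd t$. This proves the first bound with $\kk(t)=2\int_t^\infty\rr$. For the second, split $g$ at $s+v$. The first part contributes at most $CvJ$. The second contributes at most $2R((v,\infty))\le C/v$. Take $v=J^{-1/2}$.

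\emph{Case (B).} Let $\nu$ be the points after $s$ of the process with history $\omega+\delta_s$. Put $z_t=h*(\omega+\nu)(t)$, and consider
\[
u_t=\nu(g\1_{(s,t]})+\E_{\omega+\nu|_{(s,t]}}N(g\1_{(t,\infty)}).
\]
Conditioning on the first jump shows that $\mathrm du_t=c_t^g(\omega+\nu|_{(s,t)})\,(\nu(\mathrm dt)-\phi(z_t)\dd t)$ along every configuration. Since $\nu$ has intensity $\phi(z_t+h(t-s))$,
\[
c_s^g(\omega)=g(s)+\E\int_s^\infty c_t^g(\omega+\nu|_{(s,t)})\big[\phi(z_t+h(t-s))-\phi(z_t)\big]\dd t .
\]
The bracket is at most $L|h(t-s)|$ in absolute value, and it is $C|h(t-s)|$-Lipschitz in $z_t$. Drive the versions for $\omega$ and $\omega'$ by the same $\Pi$, and let $\delta c$ denote the absolute difference of their responses. Then
\[
\delta c_s\le\int_s^\infty L|h(t-s)|\;\E\big[\delta c_t+C|z_t-z'_t|\big]\dd t .
\]
Iterate this inequality. At every stage the two processes share the same noise and the same additional forcing. Their discrepancy therefore obeys \eqref{eq:renew}, and $\E|z_t-z'_t|\le CJ$. The $i$th term is at most $C\rho^iJ$, and the remainder vanishes because $c^g$ is bounded. Thus $\delta c_s\le CJ$, which gives both bounds.
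\end{proof}

\subsection{Integration by parts under a tilt}

Choose $\varepsilon_0\in(0,1)$ with $\E e^{16\varepsilon_0|\cT|}<\gamma$. Fix $b<T$, $\ell\ge1$, and a history at time $b$ with $V_b\le\ell$. Put $x_t=Y(b,t\wedge T]$. We consider potentials
\begin{equation}\label{eq:F}
F=Y(g)-\int_b^\infty\Phi_t(x_t)\,\mm(\mathrm dt).
\end{equation}
Here $g$ is supported in $(b,T]$, and $\mm$ is a measure of mass at most $6/\ell$. Each $\Phi_t$ vanishes at zero and has a $1$-Lipschitz derivative. We require
\begin{equation}\label{eq:small}
\|g\|_\infty+\int\|\Phi'_t\|_\infty\,\mm(\mathrm dt)\le\varepsilon_0.
\end{equation}
The gradient of $F$ is the random function
\[
\nabla F(s)=g(s)-\int_{t\ge s}\Phi'_t(x_t)\,\mm(\mathrm dt)\quad(b<s\le T),
\]
extended by zero. Let $\PP_F$ be proportional to $e^F\PP_b$, and set
\[
\Theta=\|\nabla F\|_\infty,\qquad \bar\Theta=\|\Theta\|_{L^4(\PP_F)}+\ell^{-1/2}.
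\]
If $Y$ were white noise, $Y(f)-\int f\nabla F$ would be centered under $\PP_F$. The next proposition bounds the defect.

\begin{proposition}[Approximate integration by parts]\label{prop:ibp}
Let $I=(b+\ell,b+3\ell]\cap(b,T]$. For every bounded $f$,
\begin{equation}\label{eq:i1}
|\E_FM_I(f)|\le C\bar\Theta\int_I\hat f .
\end{equation}
If $f$ is supported in $I$ and has total variation at most one on $\R$, then
\begin{align}
|\E_F[Y(f)-M_I(f)]|&\le C\sqrt\ell,\label{eq:i2}\\
\Big|\E_F\Big[M_I(f)-\int f\nabla F\Big]\Big|&\le C\ell\,\bar\Theta^2.\label{eq:i3}
\end{align}
\end{proposition}

\begin{proof}
Take $b=0$, and write $\delta_yF=F(N^y)-F(N)$. Thus $|\delta_yF|\le\varepsilon_0n_y$.

\emph{Step 1: the tilt is admissible.} By \eqref{eq:CO} and Girsanov's theorem, the $\PP_F$-intensity of $\Pi$ at $(y,z)$ is $1$ for $z>\lambda_y$. For $z\le\lambda_y$ it is
\[
u_y=\E_F[e^{\delta_yF}\mid\cF_{y-}].
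\]
First truncate $F$ at $\pm K$, which preserves the bound on $\delta_yF$. For the tilt $\epsilon F$, with $0\le\epsilon\le1$, let $\bar u(\epsilon)$ be the supremum of $u_y$ over all $y$ and all finite configurations in $(0,y)$. Then $\bar u(0)=1$, and $\log\bar u$ is $2K$-Lipschitz. If $\bar u(\epsilon)\le\gamma$, Lemma \ref{lem:comp} improves this to $\bar u(\epsilon)\le\E e^{\varepsilon_0|\cT|}<\gamma$. By continuity $\bar u(1)\le\gamma$. Let $K\to\infty$, using dominated convergence and \eqref{eq:lap}.

Lemma \ref{lem:comp} now applies under $\PP_F$. Put $\nn_y=e^{2\varepsilon_0n_y}$ and $Z_t=1+\kk*N(t)$, with $\kk\ge\bar h$ so that $\lambda_t\le CZ_t$. By \eqref{eq:c1} and \eqref{eq:V},
\begin{equation}\label{eq:mom}
\E_F[\nn_y^8\mid\cF_y]\le C,\qquad \|Z_t\|_{L^m(\PP_F)}\le C\Lambda(t),\quad\text{where }\Lambda(t)=1+\ell\,\kk(t).
\end{equation}
Note that $\Lambda\le C$ on $[\ell/2,\infty)$ and $\int_0^\ell\Lambda\le C\ell$.

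\emph{Step 2: expansion.} Put $\Psi=\Theta^2+1/\ell$, so that $\|\Psi\|_{L^2(\PP_F)}\le\bar\Theta^2$. Adding $\Delta_y$ changes $\nabla F$ by at most $6n_y/\ell$. Taylor's formula gives
\begin{equation}\label{eq:taylor}
|e^{\delta_yF}-1-\Delta_y(\nabla F)|\le C\nn_y\Psi,\qquad \|\Xi_y\|_\infty\le Ce^F\nn_y\Psi,
\end{equation}
where $\Xi_y=(e^F\nabla F)(N^y)-(e^F\nabla F)(N)$. By Step 1, for an interval $J\subset(0,T]$,
\[
\E_FM_J(f)=\E_F\int_J\lambda_sc_s^f(e^{\delta_sF}-1)\dd s .
\]
H\"older's inequality bounds the absolute value by $C\bar\Theta\int_J\Lambda\hat f$, which proves \eqref{eq:i1}.

Now let $f$ be as in \eqref{eq:i2}. Then $\hat f(s)\le C(1+\ell-s)^{-1/2}$ for $s\le\ell$, so $\int_0^\ell\Lambda\hat f\le C\sqrt\ell$. Also $|\E_0Y(f)|\le C\sqrt\ell$ by \eqref{eq:mean}. This proves \eqref{eq:i2}.

By \eqref{eq:R}, and since $|c^f_s-f(s)c_s|\le\int|f(s+v)-f(s)|R(\mathrm dv)$, we may replace $c_s^f$ by $f(s)c_s$ at cost $C\sqrt\ell\,\bar\Theta\le C\ell\bar\Theta^2$. With $A_s(\zeta)=\lambda_sc_s\Delta_s(\zeta)$, \eqref{eq:taylor} therefore gives
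\begin{equation}\label{eq:exp}
\E_FM_I(f)=\int_If(s)\,\E_FA_s(\nabla F)\dd s+O(\ell\bar\Theta^2).
\end{equation}

\emph{Step 3: decoupling.} Fix $s\in I$. For deterministic bounded $\zeta$, put
\[
q_s(\zeta)=\lambda_sc_sc^\zeta_s,\qquad \bar q_s(\zeta)=\E_0q_s(\zeta)=\E_0A_s(\zeta),\qquad a_{y,z}(\zeta)=\E_0[D_{y,z}A_s(\zeta)\mid\cF_{y-}].
\]
These are linear in $\zeta$, and we evaluate them at random functions by substitution. We claim that
\begin{equation}\label{eq:dec}
|\E_F[A_s(\nabla F)-\bar q_s(\nabla F)]|\le C\bar\Theta^2 .
\end{equation}
The gradient is a mixture of the deterministic functions $g$ and $\1_{(0,t\wedge T]}$, with random coefficients. Apply the covariance identity given by \eqref{eq:CO} to each of them, and recombine. This yields
\[
\E_0\big[e^F(A_s(\nabla F)-\bar q_s(\nabla F))\big]=\E_0\int_0^T\!\!\int_0^{\lambda_y}a_{y,z}(\Xi_y)\dd z\dd y .
\]
The bounds below justify the interchanges of integration. By \eqref{eq:taylor}, the left side of \eqref{eq:dec} is at most
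\[
C\,\E_F\int_0^T\Psi\nn_y\alpha_y\dd y,\qquad \alpha_y=\sup_{\|\zeta\|_\infty\le1}\int_0^{\lambda_y}|a_{y,z}(\zeta)|\dd z .
\]

For $y<s$, the variable $a_{y,z}$ is the conditional expectation of $q_s(N^y)-q_s(N)$. Lemma \ref{lem:stab} bounds this difference by $CZ_s\,\kk*|\Delta_y|(s)$. Hence \eqref{eq:c2} gives $\alpha_y\le\lambda_y\kk(s-y)Z_s$, after enlarging the kernels. By H\"older's inequality and \eqref{eq:mom}, these $y$ contribute at most
\[
C\bar\Theta^2\int_0^s\Lambda(y)\kk(s-y)\dd y\le C\bar\Theta^2.
\]

For $y>s$, let $\lambda^s$ be the intensity of $N^s$. Then
\[
a_{y,z}(\zeta)=\lambda_sc_s\big(\1_{\{z\le\lambda^s_y\}}c_y^\zeta(N^s)-\1_{\{z\le\lambda_y\}}c_y^\zeta(N)\big).
\]
Lemma \ref{lem:stab} gives $\alpha_y\le C\lambda_sZ_yJ_y$, where $J_y=\kk*|\Delta_s|(y)$ and $\int J_y\dd y\le Cn_s$. Apply H\"older's inequality for the measure $J_y\dd y\dd\PP_F$. These $y$ contribute at most
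\[
C\big(\E_F[n_s\Psi^{3/2}]\big)^{2/3}\Big(\E_F\int_s^\infty\lambda_s^3Z_y^3\nn_y^3J_y\dd y\Big)^{1/3}.
\]
The first factor is at most $C\bar\Theta^2$. In the second, condition on $\cF_y$ to remove $\nn_y^3$. Then condition on $\cF_s$ and use \eqref{eq:c2}. The integrand becomes at most $\kk(y-s)Z_s^6$, so this factor is bounded. This proves \eqref{eq:dec}.

\emph{Step 4: the stationary mean.} Let $N'$ be driven by $\Pi$ from an independent stationary history at time zero. The mean of $q_s(\zeta)$ for $N'$ is $\tau(\zeta(s+\cdot))$. Put $J=\rr*|N-N'|(s)$. By \eqref{eq:c2}, \eqref{eq:V} and $V_0\le\ell\le s$,
\[
\E_0[(1+\lambda_s)J]\le\int_{s/2}^\infty\rr .
\]
The right side is at most $C/\ell$ in case (A) and $C/\sqrt\ell$ in case (B). Apply Lemma \ref{lem:stab}, together with Cauchy--Schwarz in case (A). In both cases,
\[
|\bar q_s(\zeta)-\tau(\zeta(s+\cdot))|\le C\ell^{-1/2}\|\zeta\|_\infty .
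\]
Finally, $\tau(1)=1$ and \eqref{eq:R} give
\[
\Big|\int f(s)\,\tau(\zeta(s+\cdot))\dd s-\int f\zeta\Big|\le\|\zeta\|_\infty\iint|f(t-v)-f(t)|\dd t\,|\tau|(\mathrm dv)\le C\sqrt\ell\,\|\zeta\|_\infty .
\]
Take $\zeta=\nabla F$, and combine these bounds with \eqref{eq:exp} and \eqref{eq:dec} to obtain \eqref{eq:i3}.
\end{proof}

\section{Gaussian innovations and proof of the strong approximation}\label{sec:3}

\subsection{Construction of the Brownian motion}

Fix a large integer $n$, and put $j_0=n^2$ and $T=j_0+n$. We construct the coupling on $[j_0,T]$, which suffices by stationarity. Replace $Y$ on $(T,\infty)$ by an independent white noise, and put $S_t=Y(0,t]$.

Let $W$ be a further independent white noise on $\{(a,t):t>a\vee0\}$, and let $\beta(d)=\sqrt{12}\,d^{-3/2}$. The observation is the random field
\[
O(\mathrm da,\mathrm dt)=\beta(t-a)S_t\dd a\dd t+W(\mathrm da,\mathrm dt).
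\]
For $0\le a\le T$, let $\cH_a$ be generated by $\cF_a$ and by the restriction of $O$ to first coordinates at most $a$. For $s,t>a$, define
\[
\theta_a(s)=\int_{a'\le a,\;t'>s}\beta(t'-a')\,W(\mathrm da',\mathrm dt'),\qquad \mm_a(\mathrm dt)=\frac{6\dd t}{(t-a)^2}.
\]
Direct integration gives
\begin{equation}\label{eq:cov}
\E[\theta_a(s)\theta_{a'}(s')]=\frac6{s\vee s'-a\wedge a'} .
\end{equation}
Integrating $\beta$ against $O$ shows that
\begin{equation}\label{eq:obs}
O_a(s):=\theta_a(s)+\int_s^\infty(S_t-S_a)\,\mm_a(\mathrm dt)\quad\text{is $\cH_a$-measurable}.
\end{equation}
For $f$ supported in $(a,\infty)$, set
\[
U_a(f)=Y(f)-\int f\theta_a .
\]
If $f$ is supported in $(T,\infty)$, then $U_a(f)$ is centered Gaussian. Its variance is at most $C\|f\|_2^2$, by \eqref{eq:cov} and Hardy's inequality. Given $\cF_T$, its two terms have equal covariances with the observed part of $O$. It is therefore independent of $\cH_a$.

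For $d,s>0$, let $G$ be the Green function of $-\partial_s^2+6s^{-2}$, and let $\dot G=(\partial_1+\partial_2)G$. Explicitly, with $x=(d\wedge s)/(d\vee s)$,
\[
G(d,s)=\tfrac15(d\wedge s)\,x^2,\qquad \dot G(d,s)=\tfrac15(3x^2-2x^3).
\]
Extend both by zero to $s\le0$. Elementary integration gives
\begin{equation}\label{eq:green}
\1_{\{s\le d\}}-\partial_2G(d,s)=\int_s^\infty G(d,v)\frac{6\dd v}{v^2},\qquad
\int_0^\infty G(d,v)G(d',v)\beta(v)^2\dd v=\dot G(d,d').
\end{equation}
For $t>a$, define
\[
\psi_a^t(s)=\partial_2G(t-a,s-a),\qquad \varphi_a^t(s)=\partial_2\dot G(t-a,s-a),\qquad \eta_a(t)=U_a(\psi_a^t).
\]
The first identity in \eqref{eq:green} shows that
\begin{equation}\label{eq:filter}
S_t-\eta_a(t)=S_a+\int\psi_a^t\,O_a\quad\text{is $\cH_a$-measurable}.
\end{equation}
Thus $\eta_a(t)$ is the error of a linear predictor of $S_t$.

\begin{lemma}[Innovations]\label{lem:innov}
For integers $j\in[j_0,T]$ and $0\le a<j$, put
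\[
X^j_a=\eta_0(j)-\eta_a(j)-\int_0^a\E[U_v(\varphi_v^j)\mid\cH_v]\dd v .
\]
The limit $X_j=\lim_{a\uparrow j}X_a^j$ exists, and $X_j-X^j_a$ is centered Gaussian with variance $(j-a)/5$. On an extension of the probability space there is a Brownian motion $B$ such that $X_j=j^{-2}\int_0^js^2\dd B_s$ for all these $j$.
\end{lemma}

\begin{proof}
We have $\partial_a\psi^j_a=-\varphi_a^j$, because the jump of $\psi_a^j$ at $j$ does not depend on $a$. Also,
\[
\int\psi_a^j\theta_a=\int_{v\le a}G(j-a,t-a)\beta(t-v)\,W(\mathrm dv,\mathrm dt).
\]
The stochastic Fubini theorem gives
\[
\eta_0(j)-\eta_a(j)=\int_0^aU_v(\varphi_v^j)\dd v+\int_{0<v\le a}G(j-v,t-v)\beta(t-v)\,W(\mathrm dv,\mathrm dt).
\]
The left side is $\cH_a$-measurable by \eqref{eq:filter}. Increments of $W$ after $a$ are independent of $\cH_a$. So $X^j$ is a continuous $(\cH_a)$-martingale.

Its brackets are those of the Wiener integrals. By \eqref{eq:green},
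\[
\mathrm d\langle X^j,X^{j'}\rangle_a=\dot G(j-a,j'-a)\dd a\qquad(a<j\wedge j').
\]
They are deterministic, so L\'evy's theorem shows that the family is jointly Gaussian. In particular $\E X_jX_{j'}=G(j,j')$. This is the covariance of $t^{-2}\int_0^ts^2\dd B_s$, and we sample $B$ from the corresponding conditional law.
\end{proof}

It remains to bound the drift in this lemma. Put
\[
\Gamma_{a,\ell}=\sup_{s\ge a+\ell}|\theta_a(s)|,\qquad \cR_{a,\ell}=\int_{a+\ell}^\infty|\eta_a(t)|\,\mm_a(\mathrm dt).
\]
The next lemma says that different scales are almost orthogonal, wherever they are located.

\begin{lemma}[Square function]\label{lem:sq}
Let $q\ge\log n$. Let $r_k=2^kr_0$ for $0\le k\le C\log n$, with $r_0\ge q$, and let $a_k\in[0,T]$ be arbitrary. Then
\[
\Big\|\sum_k\zeta_k^2/r_k\Big\|_{L^q}\le Cq
\]
for each of the following families.
\begin{itemize}
\item[(i)] $\zeta_k=\int\alpha_k\dd\tilde N$, with $\alpha_k$ predictable and $|\alpha_k|\le w_k$, or $\zeta_k=Y(w_k)$. Here $w_k$ is deterministic, $\|w_k\|_\infty\le C$ and $\|w_k\|_1\le Cr_k$.
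\item[(ii)] $\zeta_k=r_k\Gamma_{a_k,r_k}$. For this family any $r_0>0$ is allowed.
\item[(iii)] $\zeta_k=r_k\cR_{a_k,r_k}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The inner product of $|w_k|/\sqrt{r_k}$ and $|w_{k'}|/\sqrt{r_{k'}}$ is at most $C2^{-|k-k'|/2}$. So for a unit vector $v$, the function $\sum|v_kw_k|/\sqrt{r_k}$ has $L^2$ norm at most $C$ and supremum at most $C/\sqrt q$. By \eqref{eq:conc}, and its Gaussian analogue beyond $T$,
\[
\Big\|\sum v_k\zeta_k/\sqrt{r_k}\Big\|_{L^{2q}}\le C\sqrt q .
\]
Maximize over a $\frac12$-net of the unit sphere, which has at most $e^{Cq}$ elements.

(ii) By \eqref{eq:cov}, $\theta_a(a+d)$ is a Brownian motion evaluated at $6/d$. Hence $\E\,r\Gamma_{a,r}^2\le C$. The square root of the sum is the supremum of the Gaussian variables $\sum v_k\sqrt{r_k}\,\theta_{a_k}(s_k)$, over unit $v$ and $s_k\ge a_k+r_k$. Their variances are bounded, because \eqref{eq:cov} is at most $6/(r_k\vee r_{k'})$. Gaussian concentration proves the claim.

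(iii) We have $|\psi_a^{a+r}(a+d)|\le\min(d/r,r/d)^2$. Thus $Y(\psi_a^{a+r})$ is of type (i), and
\[
\Big|\int\psi_a^{a+r}\theta_a\Big|\le C\sum_{i\in\mathbb Z}2^{-|i|}\,r\,\Gamma_{a,2^ir}.
\]
By Minkowski's inequality, the claim holds for $\zeta_k=\eta_{a_k}(a_k+r_k)$. Now write
\[
\sqrt r\,\cR_{a,r}=6\int_1^\infty\frac{|\eta_a(a+vr)|}{\sqrt{vr}}\,v^{-3/2}\dd v
\]
and apply Minkowski's inequality again.
\end{proof}

\subsection{Estimates under the conditional law}

Fix $p\in[\log n,n]$. The coupling does not depend on $p$; only the analysis does. Let $\ell_*=A_*p$, where $A_*$ is a large constant chosen below. A \emph{scale} is a number $\ell=2^k\ell_*\le T$ with $k\ge0$. Put
\[
I_{a,\ell}=(a+2\ell,a+4\ell]\cap(0,T],\qquad p_\ell=p^{3/4}\ell^{1/4},\qquad [Z]_a=\E[|Z|^4\mid\cH_a]^{1/4}.
\]
We write $O_q(x)$ for a nonnegative variable with $L^q$ norm at most $Cx$.

\begin{proposition}[One scale]\label{prop:scale}
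Let $\ell$ be a scale. Let $f$ be supported in $I_{a,\ell}$, with total variation at most one. Then
\begin{align}
[U_a(f)]_a&\le C\sqrt\ell+O_{2p}(p_\ell),\label{eq:s1}\\
|\E[U_a(f)\mid\cH_a]|&\le|\E_aY(f)|+C\sum_{\ell'\le\ell}\sqrt{\ell'/\ell}\,\Big(1+\ell'[\Gamma_{a,\ell'}]_a^2+O_p\big(p\sqrt{p/\ell'}\big)\Big),\label{eq:s2}
\end{align}
where the sum is over scales.
\end{proposition}

\begin{proof}
We may assume that $I_{a,\ell}$ is nonempty. Put $b=a+\ell$, $u=p_\ell$ and $x_t=Y(b,t\wedge T]$. Let $\cK$ be generated by $\cH_a$, $\cF_b$ and the white noise beyond $T$.

\emph{Step 1: the conditional law.} Subtract from $O$ the part of the signal that is known given $\cK$. What remains for $t>b$ is the signal $\beta(t-a')x_t$ in white noise. By the Cameron--Martin and Bayes formulas, the law of the future given $\cK$ is $\PP_b$ tilted by $e^{F_0}$, where
\[
F_0=Y(g)-\frac12\int_b^\infty x_t^2\,\mm_a(\mathrm dt),\qquad g(s)=\theta_a(s)+\int_s^\infty x_t\,\mm_a(\mathrm dt)\quad(b<s\le T).
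\]
The function $g$ is $\cK$-measurable and is held fixed in the tilt. In particular, $\nabla F_0=\theta_a$ on $(b,T]$.

For $r=2^k\ell$,
\[
\sup_{s\ge a+r}|g(s)|\le\Gamma_{a,r}+\frac6r\int_1^\infty|x_{a+vr}|\,v^{-2}\dd v.
\]
Lemma \ref{lem:sq} and Minkowski's inequality give $\ell\|g\|_\infty^2+\|g\|_2^2=O_u(u)$. So for a suitable constant $A_1$, the $\cK$-measurable event
\[
\cE=\big\{V_b+\ell\|g\|_\infty^2+\|g\|_2^2\le A_1u\big\}
\]
has probability at least $1-e^{-u}$. We work on $\cE$ in Steps 2 and 3.

Put $f_1(s)=f(s)+\int6(s\vee s'-a)^{-1}f(s')\dd s'$ for $s\in(b,T]$. Then
\[
U_a(f)=Y(f_1)-\int fg,\qquad \|f_1\|_\infty\le C,\qquad \|f_1\|_2^2\le C\ell .
\]
A further tilt by $e^{\epsilon U_a(f)}$, with $|\epsilon|\le\ell^{-1/2}$, replaces $g$ by $g_\epsilon=g+\epsilon f_1$. Call the resulting potential $F_\epsilon$. The function $g_\epsilon$ satisfies the same bounds as $g$, up to a constant.

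\emph{Step 2: truncation of the gradient.} In $F_\epsilon$, replace $x_t^2/2$ by $\Phi_t(x_t)$. Here $\Phi_t(0)=0$, and $\Phi_t'(x)$ is $x$ clipped at $\pm A\sqrt{u(t-a)}$. Call the new potential $\tilde F_\epsilon$. Then
\begin{equation}\label{eq:crude}
\|g_\epsilon\|_\infty+\int_b^\infty\|\Phi_t'\|_\infty\,\mm_a(\mathrm dt)\le(C+12A)\sqrt{u/\ell}.
\end{equation}
We fix $A$ below. We then take $A_*$ so large that $V_b\le\ell$, that \eqref{eq:small} holds, and that all exponents used in \eqref{eq:lap} are at most $c_0$. This is possible because $\ell/u\ge A_*^{3/4}$.

In the following bounds, $C$ does not depend on $A$. By \eqref{eq:mean}, \eqref{eq:lap} and $u\ge\log n$,
\[
|\E_bY(g_\epsilon)|\le Cu,\qquad \E_be^{4Y(g_\epsilon)}\le e^{Cu},\qquad \E_bx_t^2\le C\big(u^2+(t-a)\wedge T\big).
\]
Jensen's inequality therefore gives $\E_be^{F_\epsilon}\ge e^{-Cu}$. Applying \eqref{eq:mean} and \eqref{eq:lap} to $\pm\sqrt{u/(t-a)}\,\1_{(b,t\wedge T]}$ gives
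\[
\PP_b\big(|x_t|>A\sqrt{u(t-a)}\big)\le2e^{(C-A)u}.
\]
Consequently, the variable
\[
\delta=\int_b^\infty(|x_t|+x_t^2)\1_{\{|x_t|>A\sqrt{u(t-a)}\}}\,\mm_a(\mathrm dt)
\]
has $L^m(\PP_b)$ norm at most $n^Ce^{(C-A)u/2m}$ for each fixed $m$. Moreover,
\[
0\le e^{\tilde F_\epsilon}-e^{F_\epsilon}\le e^{Y(g_\epsilon)}\delta,\qquad \|\nabla\tilde F_\epsilon-\nabla F_\epsilon\|_\infty\le\delta .
\]
For large $A$, the two normalized densities therefore differ in $L^2(\PP_b)$ by at most any prescribed negative power of $n$. All variables used below have $\PP_b$-moments bounded by fixed powers of $n$. We may thus pass between $F_\epsilon$ and $\tilde F_\epsilon$, in both the law and the gradient, at cost $n^{-20}$.

\emph{Step 3: moments.} We have $\nabla F_\epsilon=\theta_a+\epsilon f_1$. By \eqref{eq:i2}, \eqref{eq:i3} and \eqref{eq:crude},
\[
\Big|\frac{\mathrm d}{\mathrm d\epsilon}\log\E[e^{\epsilon U_a(f)}\mid\cK]\Big|=|\E_{F_\epsilon}U_a(f)|\le C(\sqrt\ell+u).
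\]
Integrating up to $\epsilon=\pm(\sqrt\ell+u)^{-1}$ gives $\E[U_a(f)^4\mid\cK]\le C(\sqrt\ell+u)^4$ on $\cE$.

Off $\cE$, use Cauchy--Schwarz, \eqref{eq:conc} and \eqref{eq:cov}. Any variable that is $O_{4p}(\sqrt{p\ell})$, such as $|U_a(f)|$, has on $\cE^c$ an $L^{2p}$ norm of at most
\begin{equation}\label{eq:bad}
C\sqrt{p\ell}\,e^{-(\ell/p)^{1/4}/4}\le Cp\sqrt{p/\ell}.
\end{equation}
This proves \eqref{eq:s1}.

\emph{Step 4: the mean.} Decompose
\[
U_a(f)=\E_aY(f)+M_{(a,a+2\ell_*]}(f)+\sum_{\ell'<\ell}M_{I_{a,\ell'}}(f)+\Big(M_{I_{a,\ell}}(f)-\int f\theta_a\Big).
\]
The first term is $\cH_a$-measurable. The second is $O_p(p\sqrt{p/\ell})$ in absolute value, by \eqref{eq:conc}, since $\hat f\le C\sqrt{\ell_*/\ell}$ on its interval.

For the last term, condition on $\cK$ and apply \eqref{eq:i3} with $\epsilon=0$. On $\cE$, the bound is $C(1+\ell\,\E[\Gamma_{a,\ell}^4\mid\cK]^{1/2})$. Now condition on $\cH_a$, and use Jensen's inequality and \eqref{eq:bad}. This gives the summand $\ell'=\ell$ of \eqref{eq:s2}.

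For $\ell'<\ell$, use Steps 1 and 2 at scale $\ell'$, and apply \eqref{eq:i1}. By \eqref{eq:R}, $\int_{I_{a,\ell'}}\hat f\le C\ell'/\sqrt\ell$. Since $\sqrt{\ell'}\,\bar\Theta\ge1$ at that scale, the resulting bound is at most $C\sqrt{\ell'/\ell}\;\ell'\bar\Theta^2$. Also $|M_{I_{a,\ell'}}(f)|=\sqrt{\ell'/\ell}\;O_{4p}(\sqrt{p\ell'})$, so \eqref{eq:bad} handles the exceptional event. These are the remaining summands of \eqref{eq:s2}.
\end{proof}

Adding separate $L^p$ bounds over the scales would give $p\log n$. To use Lemma \ref{lem:sq} instead, we must first remove the conditional expectation from $[\Gamma_{a,\ell}]_a$.

\begin{lemma}[Removal of the conditioning]\label{lem:rem}
For every scale $\ell$,
\[
\ell[\Gamma_{a,\ell}]_a^2\le C\big(1+\ell\Gamma_{a,\ell}^2+\ell\cR_{a,\ell}^2\big)+O_p\big(p\sqrt{p/\ell}\big).
\]
\end{lemma}

\begin{proof}
Let $d\ge\ell_*$. Split $\psi_a^{a+d}$ over three kinds of set: $(a,(a+2\ell_*)\wedge T]$, the intervals $I_{a,\ell'}$, and $(T,\infty)$. The first part contributes $O_{2p}(p)$ to $[\eta_a(a+d)]_a$. The last is independent of $\cH_a$ and contributes at most $C\sqrt d$. The part on $I_{a,\ell'}$ has total variation at most $C\min(\ell'/d,d/\ell')^2$. Summing \eqref{eq:s1} gives
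\[
[\eta_a(a+d)]_a\le C\sqrt d+O_{2p}(p_d),\qquad\text{and hence}\qquad [\cR_{a,\ell}]_a\le C\ell^{-1/2}+O_{2p}(p_\ell/\ell).
\]
By \eqref{eq:obs} and \eqref{eq:filter}, the function $\theta_a(s)+\int_s^\infty\eta_a\dd\mm_a$ is $\cH_a$-measurable. The supremum of its modulus over $s\ge a+\ell$ differs from $\Gamma_{a,\ell}$ by at most $\cR_{a,\ell}$. Therefore
\[
[\Gamma_{a,\ell}]_a\le\Gamma_{a,\ell}+\cR_{a,\ell}+[\cR_{a,\ell}]_a .
\]
Square this inequality and use $p_\ell^2/\ell=p\sqrt{p/\ell}$.
\end{proof}

\begin{proposition}[Accumulated error]\label{prop:err}
For every integer $j\in[j_0,T]$, $\|\eta_0(j)-X_j\|_{L^p}\le Cp$.
\end{proposition}

\begin{proof}
Put $a_*=j-\ell_*$, which is nonnegative for large $n$. By Lemma \ref{lem:innov},
\[
\eta_0(j)-X_j=\eta_{a_*}(j)-(X_j-X^j_{a_*})+\int_0^{a_*}\E[U_a(\varphi_a^j)\mid\cH_a]\dd a .
\]
The first two terms have $L^p$ norm at most $C\sqrt{p\ell_*}\le Cp$.

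Let $D=j-a\ge\ell_*$. Explicitly,
\[
\varphi_a^j(a+s)=\frac65\begin{cases}sD^{-2}(1-s/D),&s\le D,\\ -D^2s^{-3}(1-D/s),&s>D.\end{cases}
\]
Split this function as in Lemma \ref{lem:rem}. The part beyond $T$ has conditional mean zero. The part before $a+2\ell_*$ contributes $O_p(p\ell_*/D^2)$, whose integral over $a$ is $O_p(p)$. The part on $I_{a,\ell}$ equals $CD^{-1}w(\ell/D)f_{a,\ell}$, where $w(x)=\min(x,x^{-3})$ and $f_{a,\ell}$ has total variation at most one. Note that $\int_0^\infty w(\ell/D)\dd D/D\le C$.

Apply \eqref{eq:s2} and Lemma \ref{lem:rem}, and collect the terms belonging to each scale. The remaining integral is bounded in absolute value by
\[
C\sum_\ell\int\Big(1+(\E_aY(f_{a,\ell}))^2+\ell\Gamma_{a,\ell}^2+\ell\cR_{a,\ell}^2+O_p\big(p\sqrt{p/\ell}\big)\Big)\nu_\ell(\mathrm da),
\]
for deterministic probability measures $\nu_\ell$. The first and last terms sum to at most $C\log n+O_p(p)$.

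For the other three, apply Minkowski's inequality under the product of the $\nu_\ell$. It suffices to bound their sum at one arbitrary time $a_\ell$ for each scale. Lemma \ref{lem:sq}(ii) and (iii) handle the terms with $\Gamma$ and $\cR$. Finally,
\[
\sqrt\ell\,\E_aY(f_{a,\ell})=\sqrt\ell\,M_{(-\infty,a]}(f_{a,\ell})
\]
has integrand at most $C(\ell/(a+2\ell-s))^{3/2}$ at $s\le a$, by \eqref{eq:R}. It is therefore of type (i). The total is $O_p(p)$.
\end{proof}

\subsection{Proof of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume $\sigma=1$, as above. Define $X_t=t^{-2}\int_0^ts^2\dd B_s$ for all $t>0$. Then $\mathrm dX_t=\mathrm dB_t-2X_t\dd t/t$. Put $m(t)=S_t-\eta_0(t)$. For integers $j\in[j_0,T]$,
\[
(S_j-S_{j_0})-(B_j-B_{j_0})=\big[\eta_0-X\big]_{j_0}^{\,j}+\big(m(j)-m(j_0)\big)-\int_{j_0}^j\frac{2X_t}t\dd t .
\]
The first term has $L^p$ norm at most $Cp$, by Proposition \ref{prop:err}. The last has norm at most $Cn\sqrt{p/j_0}=C\sqrt p$.

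For the middle term, write $m(t)=Y(\1_{(0,t]}-\psi_0^t)+\int\psi_0^t\theta_0$. The function $\1_{(0,t]}-\psi_0^t$ has no jump at $s=t$, and its $t$-derivative is at most $Ct^{-1}\min(1,t^3/s^3)$ in modulus. The $t$-derivative of $\int\psi_0^t\theta_0$ is Gaussian with variance $C/t$, by scaling. So \eqref{eq:conc} bounds the middle term by $Cn\sqrt{p/j_0}$ as well.

Maximizing over $j$ costs a factor $(n+1)^{1/p}\le C$. Oscillations on unit intervals have exponential moments. After shifting the window to the origin, we obtain
\[
\Big\|\sup_{s\le n}|N_s-\mu s-B_s|\Big\|_{L^p}\le Cp,\qquad\log n\le p\le n .
\]
For $p>n$ the same bound holds for any coupling, by \eqref{eq:lin}. Markov's inequality gives \eqref{eq:KMT}. Bounded horizons are absorbed in the constants.

Now assume (A), and put $H(t)=\int_t^\infty\bar h$, which is integrable. Let $t_0=0$ and $t_k=2^{2^k}$ for $k\ge1$. Let $N^{(k)}$ be driven by $\Pi$ on $(t_k,t_{k+1}]$ from an empty history. These processes are independent. Let $D_k$ count the discrepancies between $N^{(k)}$ and $N$ on that interval.

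The first generation of discrepancies is dominated by a Poisson variable with mean $L\,H*N(t_k)$. Hence, for small $\epsilon$,
\[
\E_{t_k}e^{\epsilon D_k}\le\exp\big(C\epsilon\,H*N(t_k)\big).
\]
The sum $\sum_{k\le K}H*N(t_k)$ equals $N(w)$, with $\|w\|_\infty\le C$ and $\|w\|_1\le C(K+1)$. Successive conditioning, Cauchy--Schwarz and \eqref{eq:lin} give $\E\exp(c\sum_{k\le K}D_k)\le C^{K+1}$.

Combine the bound on $D_k$ with the finite-horizon result and the gluing lemma. We can then couple each $N^{(k)}$ with a Brownian motion on its interval, independently over $k$. The uniform errors $e_k$ satisfy $\E e^{ce_k}\le t_{k+1}^C$. Concatenate the Brownian motions, and sample $\Pi$ from its conditional law given the $N^{(k)}$.

For $t_K<t\le t_{K+1}$, the uniform error on $[0,t]$ is at most $\sum_{k\le K}(e_k+D_k)$. Since $\prod_{k\le K}t_{k+1}\le t_{K+1}^2\le Ct^4$, this error has an exponential moment bounded by $t^C$. That is \eqref{eq:KMT} for all $t$. The Borel--Cantelli lemma along $t=2^m$ gives the almost sure statement. The bound for $D_0$ also holds with $t_1=\infty$, which transfers the result to an empty history.
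\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
(i) Divide $[0,t]$ into intervals of length $\delta\log t$, where $\delta=\sigma^2/(4\mu^2)$. On each of them, independently, $B$ falls by more than $\sqrt\delta\log t$ with probability $t^{-1/2+o(1)}$. So with probability tending to one, this happens on some interval. There $N_s-\mu s$ falls by at most $\mu\delta\log t$, since $N$ is nondecreasing. Twice the uniform error is then at least $(\sigma\sqrt\delta-\mu\delta)\log t=\frac{\sigma^2}{4\mu}\log t$.

(ii) Here $\Delta_s\ge0$, so the integrand in \eqref{eq:var} is nonnegative. For $0<s<t$ we have $c_s^f\ge1$ and $c_s^{1-f}\ge L_0\int_{t-s}^\infty h$. Hence $\sigma^2t-\Var N_t\ge\mu L_0t\int_t^\infty h$. By the triangle inequality, the $L^2$ error is at least
\[
\sigma\sqrt t-\sqrt{\Var N_t}\ge\frac{\sigma^2t-\Var N_t}{2\sigma\sqrt t}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor:thr} and \ref{cor:lim}]
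For $\alpha\ge3/2$, case (B) applies. For $\alpha<3/2$, Theorem \ref{thm:lower}(ii) gives an $L^2$ error at least $ct^{3/2-\alpha}$, whereas \eqref{eq:KMT} would give $O(\log t)$. This proves Corollary \ref{cor:thr}.

Part (i) of Corollary \ref{cor:lim} follows from \eqref{eq:KMT} and Theorem \ref{thm:lower}(i).

For (ii), the coupling error is at most $C(\log t+x^2)$ outside an event of probability $Ct^{-1}e^{-x^2}$. The resulting shift changes the Gaussian tail by a factor $1+O((1+x)(\log t+x^2)/\sqrt t)=1+o(1)$. The reflection principle handles the supremum.

For (iii), the error exceeds $\epsilon b_t$ with probability at most $Ce^{-c\epsilon b_t}$ for large $t$, and $b_t\gg b_t^2/t$. The two rescaled paths are therefore exponentially equivalent. Apply Schilder's theorem and \cite[Theorem 4.2.13]{DZ}.
\end{proof}

\section{Conclusion}

A contractive nonlinear Hawkes process can be approximated by Brownian motion as accurately as a Poisson process can, even with polynomial memory. For smooth rates with slope bounded below and power-law kernels, this holds exactly when the decay exponent is at least $3/2$. The proof has two parts. Noisy observation of the future produces an exact Brownian motion. The response calculus then bounds the non-Gaussian correction on each scale.

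Three questions remain open here. In case (B) our coupling depends on the horizon, and we have not constructed one coupling for all times. We do not know whether decay $t^{-3/2}$ suffices for rates that are only Lipschitz. For slower decay, we have proved the polynomial lower bound but no matching upper bound.

\end{document}
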